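\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{{\left\langle #1,#2\right\rangle}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of uniqueness for stochastic damped equations]{A short proof of weak and pathwise uniqueness for stochastic damped wave and Euler--Bernoulli equations with singular H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pathwise uniqueness; weak uniqueness; regularization by noise; singular drift; Duhamel formula; structural damping}

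\begin{document}

\begin{abstract}
Let $\Lambda$ be a positive self-adjoint operator with compact resolvent on a Hilbert space $U$, and let $W$ be a cylindrical Wiener process on $U$. We study the equation
\[
y''+\rho\Lambda^\alpha y'+\Lambda y=\Lambda^\beta C(t,\Lambda^{1/2}y,y')+\Lambda^{-\delta}\dot W,
\]
where $C$ is $\theta$-H\"older continuous on bounded sets. Addona and Bignamini proved weak and pathwise uniqueness for it by means of a family of finite-dimensional Kolmogorov equations and the It\^o--Tanaka trick. We give a short and self-contained proof of both theorems, which uses no Kolmogorov equation, no It\^o formula and no martingale problem. A single Gronwall estimate compares the laws of two solutions. It gives weak uniqueness by induction, and pathwise uniqueness by the orthogonality of martingale differences. The proof also shows that the additional summability condition in the pathwise theorem can be dropped. In particular, in the hyperbolic case and for $\theta>2/3$, pathwise uniqueness holds for all the parameters covered by the weak uniqueness theorem.
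\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the uniqueness theorems of Addona and Bignamini \cite{AB26} for structurally damped equations with a singular drift. The model problem is
\begin{equation}\label{concrete}
\begin{cases}
\partial_{tt}^2y=-\Lambda y-\rho\Lambda^\alpha\partial_ty+\Lambda^\beta C(t,\Lambda^{1/2}y,\partial_ty)+\Lambda^{-\delta}\dot W, & t\in[0,T],\\[1mm]
y(0)=g_0\in D(\Lambda^{1/2}),\qquad \partial_ty(0)=g_1\in U.
\end{cases}
\end{equation}
Here $U=L^2([0,1]^d)$, $\Lambda=(-\Delta)^k$ with $\Delta$ the Dirichlet Laplacian, and $\dot W$ is a space-time white noise. The choice $k=1$ gives the damped wave equation, and $k=2$ gives the damped Euler--Bernoulli equation. The parameters are $\alpha\in(0,1)$, $\rho>0$ and $\beta,\delta\geq0$, and the drift is singular when $\beta>0$. The map $C:[0,T]\times U\times U\to U$ is continuous, and it is $\theta$-H\"older continuous on bounded subsets of $U\times U$, uniformly in time. For instance, the nonlinear term may be $f(t,\xi,y(t,\xi),\partial_ty(t,\xi))$, with $f$ continuous and uniformly $\theta$-H\"older continuous in its last two arguments.

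\subsection{Main results}

In the variable $X=(\Lambda^{1/2}y,\partial_ty)$, problem \eqref{concrete} becomes the evolution equation \eqref{abstract} in $H=U\times U$. We treat it for any positive self-adjoint $\Lambda$ with a basis of eigenvectors and eigenvalues $\mu_n\to\infty$. Set $\sigma:=\min\{\alpha,1-\alpha\}$.

\medskip\noindent
\textbf{Weak uniqueness} (Theorem \ref{thm:weak}) holds for every $\theta\in(0,1)$, provided that
\begin{equation}\label{cond:1}
\sum_{n=1}^\infty\mu_n^{-\alpha-2\delta}<\infty,\qquad \beta+\delta<\frac\sigma2.
\end{equation}

\noindent
\textbf{Pathwise uniqueness} (Theorem \ref{thm:path}) holds if, in addition to \eqref{cond:1},
\begin{equation}\label{cond:2}
\theta>\max\left\{\frac23,\ \frac{2\delta+(2\alpha-1)^+}{2\delta+\alpha}\right\}.
\end{equation}

The first statement is \cite[Theorem 5.3]{AB26}. The second contains \cite[Theorem 5.8]{AB26}, which assumes \eqref{cond:1}, \eqref{cond:2} and also
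\begin{equation}\label{cond:3}
\sum_{n=1}^\infty\mu_n^{2\beta+q}<\infty,\qquad
q:=\begin{cases}
1-\alpha(1+3\theta), & \alpha\leq\frac12,\\
1-2\alpha+(1-\alpha)(1-3\theta), & \frac12\leq\alpha\leq\frac34-\frac\delta2,\\
(\alpha+2\delta)(1-\theta)-1, & \alpha\geq\frac34-\frac\delta2.
\end{cases}
\end{equation}
We need neither \eqref{cond:3} nor the non-resonance condition $\rho\neq2\mu_n^{1/2-\alpha}$ of \cite{AB26}. The same is true of the Lipschitz dependence on the initial datum for bounded H\"older drifts, \cite[Theorem 5.7]{AB26}, which is contained in Theorem \ref{thm:stab}.

For \eqref{concrete}, removing \eqref{cond:3} enlarges the set of exponents $\alpha$ for which pathwise uniqueness is obtained with suitable $\beta,\delta,\theta$ (see Corollary \ref{cor:path}):
\begin{center}
\begin{tabular}{lcc}
\toprule
 & \cite{AB26} & this paper\\
\midrule
wave, $d=1$ & $\alpha>3/8$ & $\alpha>1/4$\\
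Euler--Bernoulli, $d=1$ & $\alpha>5/16$ & $\alpha>1/8$\\
Euler--Bernoulli, $d=2$ & $\alpha>3/8$ & $\alpha>1/4$\\
Euler--Bernoulli, $d=3$ & $\alpha>7/16$ & $\alpha>3/8$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{State of the art}

Zvonkin \cite{Zv74} and Veretennikov \cite{Ver80} proved pathwise uniqueness for finite-dimensional equations with irregular drift by removing the drift with the solution of a Kolmogorov equation. Da Prato and Flandoli \cite{DF10} carried this method to parabolic equations in Hilbert spaces with H\"older drift. For parabolic equations with singular drift, weak uniqueness was obtained in \cite{BOS,Pri21} and pathwise uniqueness in \cite{ABOS}. Recently Lu, Yang and Li \cite{LYL} found the sharp H\"older threshold for the one-dimensional heat equation with singular drift and white noise. A different route was taken by Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}, who treat non-singular drifts with L\^e's stochastic sewing lemma \cite{Le20}, four-point Gaussian estimates and Lasry--Lions approximation. In all these infinite-dimensional results the linear part is self-adjoint, so they do not apply to \eqref{concrete}.

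For second order equations the noise acts on the velocity only. The exponent $2/3$ then appears already in finite dimension \cite{CdR17}, and it appears again for the wave equation in \cite{MP17}. Butkovsky, Gasteratos and Salins \cite{BGS} go below $2/3$ by stochastic sewing, for drifts of the form $b(y(t,\xi))$ and for equations with constant friction or no damping. Structural damping with $\beta\leq0$ is studied in \cite{AB23,AB24,AMP23}.

For $\beta>0$ the only proof we know is that of \cite{AB26}. There the linear part is diagonalized in a non-orthogonal complex basis. A rescaled Kolmogorov equation is solved for each Galerkin level and each eigenvector, with uniform bounds on first and second derivatives. Weak uniqueness then passes through the Laplace transform and the martingale problem. Pathwise uniqueness comes from an It\^o--Tanaka identity with eight terms, and summing their bounds over the eigenvectors requires \eqref{cond:3}.

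\subsection{Main novelties and improvements}

Our proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item Multiplying the solutions of a scalar damped oscillator by a cut-off function gives all the linear estimates (Proposition \ref{prop:linear}). A one-dimensional Gaussian computation turns them into bounds on first derivatives of the Ornstein--Uhlenbeck semigroup.
\item We subtract the Duhamel formulas of two solutions and apply Gronwall's lemma in the dual of $C_b^\theta$ (Theorem \ref{thm:comparison}). Weak uniqueness follows by induction on the number of times.
\item For two solutions driven by the same noise, the same estimate reads
\[
\big\|\E\big[C(r,X(r))-C(r,Y(r))\,\big|\,\F_s\big]\big\|_{L^2(\Omega)}\leq c\,(r-s)^{-\kappa}\|X(s)-Y(s)\|_{L^2(\Omega)},
\]
and \eqref{cond:2} says exactly that $\kappa<1/2$. A dyadic martingale decomposition then shows that, after integration in time, the drift behaves in $L^2(\Omega)$ like a Lipschitz one.
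\end{enumerate}
The main point is that steps (2) and (3) rest on one estimate, which concerns the nonlinear solutions themselves. No fixed point, second derivative or interpolation theorem is needed. The drift is never expanded in coordinates, and this is why \eqref{cond:3} disappears. We prove the estimates for approximate solutions, so that unbounded drifts can be localized without an existence theorem.

The individual tools are known, and we prove each in the form we use. Null controls for structurally damped equations were studied in \cite{LT98}, and controls built mode by mode are used in \cite{AB23,AB24,AB26,AMP23}. The exponents $\gamma_2,\gamma_3$ below are those of \cite{AB26}. Lemma \ref{lem:gauss} is classical, and its H\"older bound is usually derived by interpolation \cite{ABGS,DZ02}. Step (2) is a forward version of the perturbation argument of Stroock and Varadhan \cite{SV79}; a related subtraction, for occupation densities in $L^2$, appears in \cite{LYL}. Lemma \ref{lem:dyadic} is the dyadic argument behind the stochastic sewing lemma \cite{Le20} and is close to an inequality of Peligrad and Utev \cite{PU05}. That sewing can avoid summability conditions on the drift was shown for the heat equation in \cite{ABGS}. The delay scheme of Lemma \ref{lem:local} is Tonelli's, and Lemma \ref{lem:gronwall} is a case of Henry's inequality \cite{Hen81}.

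\subsection{Organization of the paper}

Section \ref{sec:notation} fixes the notation. Section \ref{sec:abstract} contains the assumptions and the linear estimates. The comparison estimate is proved in Section \ref{sec:duhamel}, and the two uniqueness theorems are deduced from it in Section \ref{sec:uniq}. Appendix \ref{app} contains the Gronwall lemma and the martingale inequality.

\section{Notation}\label{sec:notation}

All Hilbert spaces are real and separable. We write $|\cdot|$ and $\scal\cdot\cdot$ for their norms and scalar products, and $\|\cdot\|$ for operator norms. If $E$ is a Banach space, $C_b^\theta(H;E)$ consists of the maps $f:H\to E$ for which
\[
\|f\|_\theta:=\|f\|_\infty+\sup_{z\neq z'}\frac{\|f(z)-f(z')\|_E}{|z-z'|^\theta}<\infty.
\]
This norm is submultiplicative. The space $C_b^1(H;E)$ consists of the bounded maps with bounded and continuous Fr\'echet derivative $Df$.

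For a random variable $\eta$ with values in a Hilbert space we set $\|\eta\|_2:=(\E|\eta|^2)^{1/2}$ and $\E_s\eta:=\E[\eta\,|\,\F_s]$. The letter $c$ denotes a constant which may change from line to line. Unless a subscript indicates a further dependence, it depends only on $T,\alpha,\beta,\delta,\rho,\theta,\mu_1$ and, when \ref{Hb} below is assumed, on the bound in \ref{Hb}.

\section{Abstract reformulation of the equation}\label{sec:abstract}

The following assumptions are in force from now on.
\begin{enumerate}[start=0,label=(H\arabic*)]
\item\label{H0} $T>0$, $U$ is a Hilbert space and $H:=U\times U$.
\item\label{H1} $\Lambda$ is self-adjoint on $U$, and $\Lambda e_n=\mu_ne_n$ for an orthonormal basis $\{e_n\}_{n\in\N}$ and numbers $0<\mu_1\leq\mu_2\leq\cdots\to\infty$.
\item\label{H2} $\theta\in(0,1)$, the map $C:[0,T]\times H\to U$ is continuous, and on each ball of $H$ the maps $C(t,\cdot)$ are $\theta$-H\"older continuous with a constant independent of $t$.
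\item\label{H3} $\alpha\in(0,1)$, $\rho>0$, $\beta,\delta\geq0$, and \eqref{cond:1} holds with $\sigma=\min\{\alpha,1-\alpha\}$.
\end{enumerate}
We study the equation
\begin{equation}\label{abstract}
dX(t)=AX(t)dt+\V C(t,X(t))dt+\G dW(t),\qquad X(0)=x\in H,
\end{equation}
on $[0,T]$, where
\[
A=\begin{pmatrix}0&\Lambda^{1/2}\\-\Lambda^{1/2}&-\rho\Lambda^\alpha\end{pmatrix},\qquad
\V u=\begin{pmatrix}0\\ \Lambda^\beta u\end{pmatrix},\qquad
\G u=\begin{pmatrix}0\\ \Lambda^{-\delta}u\end{pmatrix}.
\]
The space $H$ is the orthogonal sum of the planes $H_n:=\R e_n\times\R e_n\simeq\R^2$, and $A$ acts on $H_n$ as the matrix
\[
A_n=\begin{pmatrix}0&\mu_n^{1/2}\\-\mu_n^{1/2}&-\rho\mu_n^\alpha\end{pmatrix},\qquad
A_n+A_n^*=-2\rho\mu_n^\alpha\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Thus $A$ generates the strongly continuous contraction semigroup $e^{tA}=\bigoplus_ne^{tA_n}$. Moreover, the Hilbert--Schmidt norm satisfies $\frac d{dt}\|e^{tA_n}\|_{\rm HS}^2=-2\rho\mu_n^\alpha|e^{tA_n}(0,1)|^2$. Integrating this identity gives
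\[
\int_0^\infty\|e^{tA}\G\|^2_{\rm HS}\,dt\leq\frac1\rho\sum_{n=1}^\infty\mu_n^{-\alpha-2\delta}<\infty .
\]
Hence $W_A(t):=\int_0^te^{(t-r)A}\G dW(r)$ is a Gaussian random variable in $H$. We denote by $K(t)\in\mathscr L(U,H)$, $t>0$, the bounded extension of $e^{tA}\V$, which exists by Proposition \ref{prop:linear}.

\begin{defn}\label{def:sol}
A weak mild solution to \eqref{abstract} consists of a complete filtered probability space $(\Omega,\F,(\F_t),\mathbb P)$, a cylindrical $(\F_t)$-Wiener process $W$ on $U$, and a continuous adapted process $X$ in $H$ such that, for every $t\in[0,T]$,
\[
X(t)=e^{tA}x+\int_0^tK(t-r)C(r,X(r))dr+W_A(t),\qquad\mathbb P\text{-a.s.}
\]
\end{defn}

\begin{defn}\label{def:uniq}
Weak uniqueness means that any two weak mild solutions with the same initial datum have the same law on $C([0,T];H)$. Pathwise uniqueness means that any two weak mild solutions with the same initial datum, the same filtered probability space and the same $W$ are indistinguishable.
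\end{defn}

\subsection{Functional properties of the operators}

Fix $n$ and write $\mu=\mu_n$ and $a=\rho\mu^\alpha$. The orbits of $e^{tA_n}$ are the curves $(\mu^{1/2}y,y')$, where
\begin{equation}\label{osc}
y''+ay'+\mu y=0.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $p$ solve \eqref{osc} with $p(0)=0$ and $p'(0)=1$. There is $c_0>0$, independent of $n$, such that
\[
\big(t^{-1}+a+\mu^{1/2}\big)|p(t)|+|p'(t)|+\|e^{tA_n}\|\leq c\,e^{-c_0\mu^\sigma t},\qquad t>0.
\]
\end{lemma}

\begin{proof}
Let $\lambda_\pm$ be the roots of $\lambda^2+a\lambda+\mu$, possibly equal, labelled so that $\operatorname{Re}\lambda_-\leq-a/2$. If they are not real, then $\operatorname{Re}\lambda_+=-a/2$. If they are real, then $\lambda_+=\mu/\lambda_-\leq-\mu/a$. With $\ell:=\min\{a/4,\mu/a\}\geq c_0\mu^\sigma$, we thus have $\operatorname{Re}\lambda_+\leq-\ell$ and $\operatorname{Re}\lambda_-\leq-\ell-a/4$. Therefore
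\[
|p(t)|=\left|\int_0^te^{\lambda_+(t-r)+\lambda_-r}dr\right|\leq e^{-\ell t}\min\{t,4/a\}.
\]
The bounds on $p'$ and $\mu^{1/2}p$ now follow from
\[
2p'+ap=e^{\lambda_+t}+e^{\lambda_-t},\qquad(\lambda_+-\lambda_-)p=e^{\lambda_+t}-e^{\lambda_-t},
\]
because $4\mu=a^2-(\lambda_+-\lambda_-)^2$ implies $2\mu^{1/2}\leq a+|\lambda_+-\lambda_-|$. The last bound follows from $e^{tA_n}=(p'(t)+ap(t))I+p(t)A_n$.
\end{proof}

We introduce the exponents
\[
\gamma_1:=\frac\beta\sigma,\qquad\gamma_2:=\frac12+\frac{\beta+\delta}\sigma,\qquad\gamma_3:=\max\left\{\frac32,\frac{\alpha+2\delta}{2\sigma}\right\},\qquad\kappa:=(1-\theta)\gamma_3.
\]
By \ref{H3} and the identity $\alpha-\sigma=(2\alpha-1)^+$,
\begin{equation}\label{exponents}
\gamma_1<\frac12,\qquad\gamma_2<1,\qquad\text{and \eqref{cond:2} is equivalent to }\kappa<\frac12.
\end{equation}
For $v\in L^2(0,t;U)$ we set $J_tv:=\int_0^te^{(t-r)A}\G v(r)dr$.

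\begin{prop}\label{prop:linear}
Let $t\in(0,T]$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The operator $e^{tA}\V$ has a bounded extension $K(t)$, with $\|K(t)\|\leq ct^{-\gamma_1}$. The map $K$ is continuous on $(0,T]$ in the operator norm.
\item There is a linear operator $\Gamma_t:H\to L^2(0,t;U)$ such that $\Gamma_t\V$ extends to a bounded operator on $U$, and
\[
J_t\Gamma_t=e^{tA},\qquad J_t\Gamma_t\V=K(t),\qquad\|\Gamma_t\V\|\leq ct^{-\gamma_2},\qquad\|\Gamma_t\|\leq ct^{-\gamma_3}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
All the operators will be orthogonal sums over $n$, so it suffices to bound each summand uniformly in $n$. We use Lemma \ref{lem:osc} together with the inequality
\[
\mu^\zeta e^{-c_0\mu^\sigma t/2}\leq c_\zeta t^{-\zeta/\sigma},\qquad\zeta\geq0.
\]

(i) We have $|e^{tA}\V e_n|\leq c\mu^\beta e^{-c_0\mu^\sigma t}\leq ct^{-\gamma_1}$. The middle term tends to $0$ as $n\to\infty$, locally uniformly in $t>0$. So $K$ is a locally uniform limit of continuous functions.

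(ii) Fix $\phi\in C^\infty(\R)$ with $\phi=0$ on $(-\infty,1/2]$ and $\phi=1$ on $[1,\infty)$. Given $h\in H_n$, write $e^{rA_n}h=(\mu^{1/2}y(r),y'(r))$, and set $z(r):=\phi(r/t)y(r)$ and
\[
v:=\mu^\delta(z''+az'+\mu z)=\mu^\delta\big[t^{-2}\phi''(\cdot/t)\,y+t^{-1}\phi'(\cdot/t)\,(2y'+ay)\big].
\]
The curve $Z=(\mu^{1/2}z,z')$ solves $Z'=A_nZ+(0,\mu^{-\delta}v)$, with $Z(0)=0$ and $Z(t)=e^{tA_n}h$. Hence $\Gamma_th:=ve_n$ satisfies $J_t\Gamma_th=e^{tA}h$, and
\[
|\Gamma_th|\leq c\,\mu^\delta t^{-1/2}\sup_{t/2\leq r\leq t}\big[(t^{-1}+a)|y(r)|+|y'(r)|\big].
\]
If $h=\V e_n$, then $y=\mu^\beta p$, and so
\[
|\Gamma_t\V e_n|\leq c\,t^{-1/2}\mu^{\beta+\delta}e^{-c_0\mu^\sigma t/2}\leq ct^{-\gamma_2}.
\]
For general $h\in H_n$ we have $\mu^{1/2}|y(r)|+|y'(r)|\leq ce^{-c_0\mu^\sigma r}|h|$. Since $\delta<1/2$ and $1+a\mu^{-1/2}\leq c\mu^{(\alpha-\sigma)/2}$, we get
\[
|\Gamma_th|\leq c\big(t^{-3/2}\mu^{\delta-1/2}+t^{-1/2}\mu^{\delta+(\alpha-\sigma)/2}\big)e^{-c_0\mu^\sigma t/2}|h|\leq ct^{-\gamma_3}|h|.
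\]
The two identities extend to $H$ and to $U$ by density.
\end{proof}

\section{The Duhamel formula}\label{sec:duhamel}

In this section $E$ is a Hilbert space. We will use only $E=\R$ and $E=U$.

\subsection{The Ornstein--Uhlenbeck semigroup}

For $v\in L^2(0,t;U)$ we write $W[v]:=\int_0^t\scal{v(r)}{dW(r)}$.

\begin{lemma}\label{lem:gauss}
Let $t\in(0,T]$, $v\in L^2(0,t;U)$, $z\in H$ and $f\in C_b^\theta(H;E)$. Then
\[
\frac d{d\lambda}\Big|_{\lambda=0}\E f\big(z+\lambda J_tv+W_A(t)\big)=\E\big[f(z+W_A(t))\,W[v]\big],
\]
and the norm of this vector is at most $\|f\|_\theta|J_tv|^\theta|v|^{1-\theta}$.
\end{lemma}

\begin{proof}
By homogeneity we may take $|v|=1$. Then $\zeta:=W[v]$ is a standard normal variable, and $h:=J_tv$ equals $\E[\zeta W_A(t)]$ by the It\^o isometry. The variables $\zeta$ and $N:=W_A(t)-\zeta h$ are jointly Gaussian and uncorrelated, hence independent. Set $\psi(w):=\E f(z+N+wh)$ for $w\in\R$. The function to be differentiated is
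\[
\E\psi(\zeta+\lambda)=\frac1{\sqrt{2\pi}}\int_\R\psi(w)e^{-(w-\lambda)^2/2}dw.
\]
Its derivative at $0$ is $\E[\zeta\psi(\zeta)]$, which proves the identity. Finally,
\[
\big|\E[\zeta\psi(\zeta)]\big|=\big|\E[\zeta(\psi(\zeta)-\psi(0))]\big|\leq\|f\|_\theta|h|^\theta\,\E|\zeta|^{1+\theta}\leq\|f\|_\theta|h|^\theta.\qedhere
\]
\end{proof}

For $f\in C_b^\theta(H;E)$, $t\in(0,T]$, $z\in H$ and $u\in U$ we define
\begin{align*}
R(t)f(z)&:=\E f\big(e^{tA}z+W_A(t)\big),\\
\nabla_\V R(t)f(z)u&:=\E\big[f\big(e^{tA}z+W_A(t)\big)\,W[\Gamma_t\V u]\big].
\end{align*}
These functions do not depend on the choice of the probability space and of $W$. The second one is regarded as a map from $H$ to $\mathscr L(U,E)$.

\begin{prop}\label{prop:OU}
For $t\in(0,T]$, $f\in C_b^\theta(H;E)$ and $z,z'\in H$,
\begin{align}
&\|R(t)f\|_\theta\leq\|f\|_\theta,\label{OU0}\\
&\|\nabla_\V R(t)f\|_\infty\leq ct^{-\gamma_2}\|f\|_\infty,\qquad\|\nabla_\V R(t)f\|_\theta\leq ct^{-\gamma_2}\|f\|_\theta,\label{OU1}\\
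&|R(t)f(z)-R(t)f(z')|\leq ct^{-\kappa}\|f\|_\theta|z-z'|.\label{OU2}
\end{align}
If $f\in C_b^1(H;E)$, then
\begin{equation}\label{OU3}
\nabla_\V R(t)f(z)u=\E\big[Df\big(e^{tA}z+W_A(t)\big)K(t)u\big],\qquad u\in U.
\end{equation}
\end{prop}

\begin{proof}
Since $\|e^{tA}\|\leq1$ and $\E|W[\Gamma_t\V u]|\leq ct^{-\gamma_2}|u|$, the definitions give \eqref{OU0} and \eqref{OU1}. By Lemma \ref{lem:gauss} with $v=\Gamma_th$, the derivative of $R(t)f$ in the direction $h$ exists everywhere and is bounded by
\[
\|f\|_\theta|e^{tA}h|^\theta|\Gamma_th|^{1-\theta}\leq ct^{-\kappa}\|f\|_\theta|h|.
\]
This gives \eqref{OU2}. The same lemma with $v=\Gamma_t\V u$ gives \eqref{OU3}.
\end{proof}

\subsection{Comparison of two solutions}

In this subsection we strengthen \ref{H2} as follows.
\begin{enumerate}[start=2,label=(H\arabic*b)]
\item\label{Hb} $C$ satisfies \ref{H2}, and $\sup_{t\in[0,T]}\|C(t,\cdot)\|_\theta<\infty$.
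\end{enumerate}
In view of the localization in Section \ref{sec:uniq}, we allow a small error in the drift.

\begin{defn}\label{def:eps}
Assume \ref{Hb} and let $\eps\geq0$. Consider a filtered probability space and a process $W$ as in Definition \ref{def:sol}. A continuous adapted process $X$ is an $\eps$-solution from $x\in H$ if there is a bounded progressively measurable process $b$ in $U$ such that, for every $t\in[0,T]$,
\[
X(t)=e^{tA}x+\int_0^tK(t-r)b(r)dr+W_A(t)\quad\mathbb P\text{-a.s.},\qquad\|b(t)-C(t,X(t))\|_2\leq\eps.
\]
\end{defn}

Under \ref{Hb}, every weak mild solution is a $0$-solution.

\begin{prop}\label{prop:duhamel}
Let $X$ and $b$ be as in Definition \ref{def:eps}. Let $0\leq s<t\leq T$, $\eta\in L^2(\Omega,\F_s;E)$ and $f\in C_b^\theta(H;E)$. Then
\begin{equation}\label{duhamel}
\begin{split}
\E\scal\eta{f(X(t))}={}&\E\scal\eta{R(t-s)f(X(s))}\\
&+\int_s^t\E\scal\eta{\nabla_\V R(t-r)f(X(r))\,b(r)}dr.
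\end{split}
\end{equation}
\end{prop}

\begin{proof}
Assume first that $f\in C_b^1(H;E)$. The process
\[
Z(r):=e^{tA}x+W_A(t)+\int_0^rK(t-q)b(q)dq,\qquad r\in[s,t],
\]
has absolutely continuous paths, and $Z(t)=X(t)$ a.s. By the chain rule,
\[
f(X(t))=f(Z(s))+\int_s^tDf(Z(r))K(t-r)b(r)dr.
\]
On the other hand, $K(t-q)=e^{(t-r)A}K(r-q)$ for $q<r$. So, for each $r<t$,
\[
Z(r)=e^{(t-r)A}X(r)+\int_r^te^{(t-q)A}\G dW(q),\qquad\mathbb P\text{-a.s.}
\]
The stochastic integral is independent of $\F_r$ and has the law of $W_A(t-r)$. Hence $\E_sf(Z(s))=R(t-s)f(X(s))$ and, by \eqref{OU3},
\[
\E_r\big[Df(Z(r))K(t-r)b(r)\big]=\nabla_\V R(t-r)f(X(r))\,b(r).
\]
Fubini's theorem now gives \eqref{duhamel}.

For general $f$, let $P_n$ be the orthogonal projection onto $H_1\oplus\dots\oplus H_n$. Let $\varrho_n$ be a smooth probability density on this space, supported in the ball of radius $1/n$. The functions $f_n(z):=\int f(P_nz+w)\varrho_n(w)dw$ belong to $C_b^1(H;E)$, are bounded by $\|f\|_\infty$ and converge pointwise to $f$. By their definitions, $R(t)f_n(z)$ and $\nabla_\V R(t)f_n(z)u$ converge to the corresponding expressions for $f$. Since $\gamma_2<1$, the first bound in \eqref{OU1} lets us pass to the limit in \eqref{duhamel} by dominated convergence.
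\end{proof}

Both uniqueness theorems will follow from the next estimate.

\begin{thm}\label{thm:comparison}
Assume \ref{Hb}. Let $X$ and $X'$ be $\eps$-solutions, possibly on different probability spaces. Fix $s\in[0,T)$, $\eta\in L^2(\Omega,\F_s;E)$ and $\eta'\in L^2(\Omega',\F'_s;E)$, and set
\[
\nu_t(f):=\E\scal\eta{f(X(t))}-\E'\scal{\eta'}{f(X'(t))},\qquad t\in[s,T].
\]
Suppose that, for some $M\geq0$ and $\vartheta\in[0,1)$,
\begin{equation}\label{comp:hyp}
|\nu_s(R(t-s)f)|\leq M(t-s)^{-\vartheta}\|f\|_\theta,\qquad t\in(s,T],\ f\in C_b^\theta(H;E).
\end{equation}
Then, for the same $t$ and $f$,
\begin{equation}\label{comp:concl}
|\nu_t(f)|\leq c_\vartheta\big(M+\eps\|\eta\|_2+\eps\|\eta'\|_2\big)(t-s)^{-\vartheta}\|f\|_\theta.
\end{equation}
\end{thm}

\begin{proof}
Let $m(t):=\sup\{|\nu_t(f)|:\|f\|_\theta\leq1\}$. This function is bounded. It is also Borel, being a supremum of continuous functions. Fix $t>s$ and $f$ with $\|f\|_\theta\leq1$, and set
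\[
g_r(z):=\nabla_\V R(t-r)f(z)\,C(r,z),\qquad r\in[s,t),\ z\in H.
\]
By \eqref{OU1} and \ref{Hb}, $\|g_r\|_\theta\leq c(t-r)^{-\gamma_2}$. Also by \eqref{OU1}, the integrand in \eqref{duhamel} differs from $\E\scal\eta{g_r(X(r))}$ by at most $c\eps\|\eta\|_2(t-r)^{-\gamma_2}$. The same holds for $X'$. We subtract the two Duhamel formulas, use $|\nu_r(g_r)|\leq m(r)\|g_r\|_\theta$, and take the supremum over $f$. This gives
\[
m(t)\leq M(t-s)^{-\vartheta}+c\eps\big(\|\eta\|_2+\|\eta'\|_2\big)+c\int_s^t(t-r)^{-\gamma_2}m(r)dr.
\]
Since $1\leq T^\vartheta(t-s)^{-\vartheta}$, Lemma \ref{lem:gronwall} yields \eqref{comp:concl}.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\subsection{The approximating process}

For $N\in\N$, let $\Pi_N$ be the nearest-point projection of $H$ onto $\{|z|\leq N\}$. It is $1$-Lipschitz, so \ref{H2} implies that $C_N(t,z):=C(t,\Pi_Nz)$ satisfies \ref{Hb}. For a continuous process $X$ we set
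\[
\Omega_N(X):=\Big\{\sup_{t\in[0,T]}|X(t)|\leq N\Big\}.
\]
The probability of this event tends to $1$ as $N\to\infty$.

\begin{lemma}\label{lem:local}
Let $X$ be a weak mild solution to \eqref{abstract}, and let $N\in\N$ and $\eps>0$. The equation with drift $C_N$ has an $\eps$-solution $X^{N,\eps}$ from $x$, on the same filtered space and with the same $W$, such that $X^{N,\eps}=X$ on $[0,T]\times\Omega_N(X)$.
\end{lemma}

\begin{proof}
Extend $K$ by zero outside $(0,T]$. By Proposition \ref{prop:linear}(i) and the continuity of translations in $L^1$,
\[
\varpi(\tau):=\sup_{0\leq q\leq\tau}\int_\R\|K(r+q)-K(r)\|dr\to0\qquad\text{as }\tau\to0.
\]
For bounded $b$, the function $(K*b)(t):=\int_0^tK(t-r)b(r)dr$ has modulus of continuity at most $\|b\|_\infty\varpi$. In particular, $O:=X-K*C(\cdot,X)$ is a continuous adapted version of $e^{tA}x+W_A(t)$.

Let $\chi(r)$ be the indicator of the event $\{\sup_{q\leq r}|X(q)|\leq N\}$. For $\tau>0$, the relations
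\[
X_\tau=O+K*b_\tau,\qquad b_\tau(r)=\chi(r)C_N(r,X(r))+(1-\chi(r))C_N\big(r,X_\tau((r-\tau)^+)\big)
\]
define $X_\tau$ and $b_\tau$ successively on $[0,\tau]$, $[\tau,2\tau],\dots$, starting from $X_\tau(0)=X(0)$. The process $X_\tau$ is continuous and adapted, and $b_\tau$ is progressively measurable and bounded by $\|C_N\|_\infty$.

If $\chi(r)=1$, then $b_\tau=C(\cdot,X)$ on $[0,r]$. Hence $X_\tau=X$ on $[0,r]$ and $b_\tau(r)=C_N(r,X_\tau(r))$. If $\chi(r)=0$, we use the H\"older continuity of $C_N$. In both cases,
\[
|b_\tau(r)-C_N(r,X_\tau(r))|\leq c_N\min\Big\{1,\ \varpi(\tau)+\sup_{|t-t'|\leq\tau}|O(t)-O(t')|\Big\}^\theta.
\]
The right-hand side does not depend on $r$, and it tends to $0$ in $L^2(\Omega)$ as $\tau\to0$. We take $X^{N,\eps}:=X_\tau$ with $\tau$ small enough.
\end{proof}

\subsection{Weak uniqueness}

\begin{thm}\label{thm:weak}
Under \ref{H0}--\ref{H3}, weak uniqueness holds for \eqref{abstract}.
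\end{thm}

\begin{proof}
Let $X$ and $Y$ be weak mild solutions from $x$, under probabilities $\mathbb P$ and $\mathbb P'$. Fix $N\in\N$, $\eps>0$ and times $0=t_0<t_1<\dots<t_m\leq T$. For $j\leq m$, let $\mathscr C_j$ be the set of path functionals
\[
\Phi(w)=\prod_{i=0}^jf_i(w(t_i)),\qquad f_i\in C_b^\theta(H;\R),\quad\|f_i\|_\theta\leq1,
\]
and set
\[
d_j:=\sup_{\Phi\in\mathscr C_j}\big|\E\Phi(X^{N,\eps})-\E'\Phi(Y^{N,\eps})\big|.
\]
Then $d_0=0$. Given $j<m$ and $\Phi\in\mathscr C_j$, we apply Theorem \ref{thm:comparison} to $X^{N,\eps}$ and $Y^{N,\eps}$, with
\[
E=\R,\qquad s=t_j,\qquad\eta=\Phi(X^{N,\eps}),\qquad\eta'=\Phi(Y^{N,\eps}).
\]
If $\|f\|_\theta\leq1$, then by \eqref{OU0} replacing $f_j$ with $f_j\cdot R(t-s)f$ keeps $\Phi$ in $\mathscr C_j$. So \eqref{comp:hyp} holds with $M=d_j$ and $\vartheta=0$, and \eqref{comp:concl} at $t=t_{j+1}$ gives $d_{j+1}\leq c_N(d_j+2\eps)$. By induction, $d_m\leq c_{N,m}\eps$.

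By Lemma \ref{lem:local}, every $\Phi\in\mathscr C_m$ therefore satisfies
\[
|\E\Phi(X)-\E'\Phi(Y)|\leq c_{N,m}\eps+2\mathbb P\big(\Omega_N(X)^c\big)+2\mathbb P'\big(\Omega_N(Y)^c\big).
\]
Letting $\eps\to0$ and then $N\to\infty$, we get $\E\Phi(X)=\E'\Phi(Y)$. Indicators of closed sets are bounded pointwise limits of functions in $C_b^\theta(H;\R)$. Hence $X$ and $Y$ have the same finite-dimensional distributions, and so the same law on $C([0,T];H)$.
\end{proof}

For $\Lambda=(-\Delta)^k$ on $[0,1]^d$, the eigenvalue $\mu_n$ is of order $n^{2k/d}$. The series in \eqref{cond:1} then converges exactly when $\alpha+2\delta>d/(2k)$, which gives the following statement.

\begin{coro}\label{cor:weak}
Let $\alpha,\theta\in(0,1)$, $\rho>0$ and $\beta,\delta\geq0$. Weak uniqueness holds for \eqref{concrete} if
\begin{equation}\label{cond:concrete}
\frac d{4k}-\frac\alpha2<\delta<\frac{\min\{\alpha,1-\alpha\}}2-\beta.
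\end{equation}
\end{coro}

\subsection{Pathwise uniqueness}

We begin with a stability estimate for bounded drifts. For $\eps=0$ it is the Lipschitz dependence of weak mild solutions on the initial datum.

\begin{thm}\label{thm:stab}
Assume \ref{H0}, \ref{H1}, \ref{Hb}, \ref{H3} and \eqref{cond:2}. Let $X$ and $Y$ be $\eps$-solutions from $x$ and $y$, on the same filtered space and with the same $W$. Then
\[
\sup_{t\in[0,T]}\|X(t)-Y(t)\|_2\leq c\,(|x-y|+\eps).
\]
\end{thm}

\begin{proof}
Set
\[
D(r):=C(r,X(r))-C(r,Y(r)),\qquad\varphi(t):=\eps+\sup_{s\leq t}\|X(s)-Y(s)\|_2.
\]
The stochastic convolutions cancel in $X-Y$, and $\|K\|$ is integrable. So $\varphi$ is bounded, and
\begin{equation}\label{difference}
\|X(t)-Y(t)\|_2\leq|x-y|+c\eps+\left\|\int_0^tK(t-r)D(r)dr\right\|_2.
\end{equation}

Fix $0\leq s<r\leq T$, and apply Theorem \ref{thm:comparison} to $X$ and $Y$ with $E=U$ and $\eta=\eta'=\E_sD(r)$. By \eqref{OU2} and the Cauchy--Schwarz inequality, \eqref{comp:hyp} holds with $\vartheta=\kappa$ and $M=c\|\eta\|_2\|X(s)-Y(s)\|_2$. Taking $t=r$ and $f=C(r,\cdot)$ in \eqref{comp:concl}, we find
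\[
\|\eta\|_2^2=\E\scal\eta{D(r)}=\nu_r(C(r,\cdot))\leq c\|\eta\|_2\,\varphi(s)(r-s)^{-\kappa}.
\]
Thus $\|\E_sD(r)\|_2\leq c\varphi(r)(r-s)^{-\kappa}$. By Proposition \ref{prop:linear}(i),
\[
\big\|\E_s[K(t-r)D(r)]\big\|_2\leq c\,(t-r)^{-\gamma_1}\varphi(r)\,(r-s)^{-\kappa},\qquad0\leq s<r<t\leq T.
\]

By \eqref{exponents}, both $\gamma_1$ and $\kappa$ are smaller than $1/2$. So Lemma \ref{lem:dyadic} applies with $F(r)=K(t-r)D(r)$ and $g(r)=c(t-r)^{-\gamma_1}\varphi(r)$, and \eqref{difference} becomes
\[
\|X(t)-Y(t)\|_2^2\leq c(|x-y|+\eps)^2+c\int_0^tr^{-2\gamma_1}\varphi(t-r)^2dr.
\]
The right-hand side is non-decreasing in $t$, so, with a larger $c$, it also bounds $\varphi(t)^2$. Lemma \ref{lem:gronwall}, with $\gamma=2\gamma_1$ and $\vartheta=0$, concludes the proof.
\end{proof}

\begin{thm}\label{thm:path}
Under \ref{H0}--\ref{H3} and \eqref{cond:2}, pathwise uniqueness holds for \eqref{abstract}.
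\end{thm}

\begin{proof}
Let $X$ and $Y$ be weak mild solutions from $x$, on the same filtered space and with the same $W$. By Lemma \ref{lem:local} and Theorem \ref{thm:stab}, for every $t\in[0,T]$,
\[
\big\|(X(t)-Y(t))\mathbf 1_{\Omega_N(X)\cap\Omega_N(Y)}\big\|_2\leq\|X^{N,\eps}(t)-Y^{N,\eps}(t)\|_2\leq c_N\eps.
\]
Letting $\eps\to0$ and then $N\to\infty$, we obtain $X(t)=Y(t)$ a.s. Both processes are continuous, so they are indistinguishable.
\end{proof}

\begin{coro}\label{cor:path}
In the setting of Corollary \ref{cor:weak}, assume \eqref{cond:concrete}. Then pathwise uniqueness holds for \eqref{concrete} in each of the following cases:
\begin{itemize}
\item $\alpha\leq\frac34-\frac\delta2$ and $\theta>\frac23$ (this includes every admissible $\alpha\leq\frac12$);
\item $\alpha>\frac34-\frac\delta2$ and $\theta>\frac{2\delta+2\alpha-1}{2\delta+\alpha}$.
\end{itemize}
\end{coro}

\begin{proof}
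Condition \eqref{cond:concrete} gives $2\delta<\sigma\leq1/2$. If $\alpha\leq1/2$, the second entry of the maximum in \eqref{cond:2} is therefore below $1/2$. If $\alpha>1/2$, that entry is at most $2/3$ exactly when $\alpha\leq3/4-\delta/2$. Theorem \ref{thm:path} applies in both cases.
\end{proof}

\begin{rmk}
For the wave equation with $d=1$, $\alpha=1/3$, $\delta=1/8$ and $0\leq\beta<1/24$, Corollary \ref{cor:path} gives pathwise uniqueness for every $\theta>2/3$. For these parameters the series in \eqref{cond:3} diverges for every $\theta\in(0,1)$.
\end{rmk}

\appendix

\section{Two elementary inequalities}\label{app}

\begin{lemma}\label{lem:gronwall}
Let $\gamma,\vartheta\in[0,1)$, $M,L\geq0$ and $s\in[0,T)$. Let $m:(s,T]\to[0,\infty)$ be a bounded Borel function such that
\[
m(t)\leq M(t-s)^{-\vartheta}+L\int_s^t(t-r)^{-\gamma}m(r)dr,\qquad t\in(s,T].
\]
Then $m(t)\leq cM(t-s)^{-\vartheta}$, where $c$ depends only on $L,\gamma,\vartheta,T$.
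\end{lemma}

\begin{proof}
By translation we may take $s=0$. For $\lambda>0$, the number $S:=\sup_tt^\vartheta e^{-\lambda t}m(t)$ is finite. Let $\zeta:=(1-\gamma)/2$. Since $e^{-\lambda q}\leq(\lambda q)^{-\zeta}$ for $q>0$,
\[
S\leq M+LS\lambda^{-\zeta}\sup_t\,t^\vartheta\int_0^t(t-r)^{\zeta-1}r^{-\vartheta}dr\leq M+LS\lambda^{-\zeta}T^\zeta\,\mathrm B(\zeta,1-\vartheta),
\]
where $\mathrm B$ is the Beta function. For $\lambda$ large this gives $S\leq2M$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $t\in(0,T]$, $\kappa\in[0,1/2)$ and $g\in L^2(0,t)$. Let $F$ be a progressively measurable process in a Hilbert space such that $\int_0^t\|F(r)\|_2^2dr<\infty$ and
\[
\|\E_sF(r)\|_2\leq g(r)(r-s)^{-\kappa},\qquad0\leq s<r<t.
\]
Then $\big\|\int_0^tF(r)dr\big\|_2\leq c\|g\|_{L^2(0,t)}$, where $c$ depends only on $\kappa$ and $T$.
\end{lemma}

\begin{proof}
For an interval $I=[s,s']\subseteq[0,t]$, set $F_I:=\E_s\int_IF(r)dr$. The hypothesis and the Cauchy--Schwarz inequality give
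\begin{equation}\label{FI}
\|F_I\|_2^2\leq\frac{|I|^{1-2\kappa}}{1-2\kappa}\int_Ig(r)^2dr.
\end{equation}
Let $\mathcal D_j$ be the partition of $[0,t]$ into $2^j$ equal intervals, and let $S_j:=\sum_{I\in\mathcal D_j}F_I$. If $I=[s,s']\in\mathcal D_j$ has left half $I'$ and right half $I''$, then
\[
F_{I'}+F_{I''}-F_I=F_{I''}-\E_sF_{I''}.
\]
This variable is $\F_{s'}$-measurable and is annihilated by $\E_s$. As $I$ ranges over $\mathcal D_j$, these variables are therefore orthogonal in $L^2(\Omega)$, and \eqref{FI} gives
\[
\|S_{j+1}-S_j\|_2^2\leq\sum_{I\in\mathcal D_j}\|F_{I''}\|_2^2\leq c\,2^{-j(1-2\kappa)}\|g\|_{L^2(0,t)}^2.
\]
We sum the square roots over $j$ and bound $S_0$ by \eqref{FI}. Since $\kappa<1/2$, this shows that $\sup_j\|S_j\|_2\leq c\|g\|_{L^2(0,t)}$.

The variables $\int_IF(r)dr-F_I$, $I\in\mathcal D_j$, are orthogonal for the same reason. Hence
\[
\left\|\int_0^tF(r)dr-S_j\right\|_2^2\leq\sum_{I\in\mathcal D_j}\left\|\int_IF(r)dr\right\|_2^2\leq2^{-j}t\int_0^t\|F(r)\|_2^2dr,
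\]
which tends to $0$ as $j\to\infty$.
\end{proof}

\end{document}
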